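# An elementary proof of the Cluckers–Denef theorem on rational orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cluckers and Denef proved that, over local fields of large residue characteristic, the rational orbit of a point in a homogeneous space is determined by the angular components, and the orders modulo a fixed integer, of finitely many regular functions. We deduce this from two short lemmas, both proved here. One is an averaging argument in a linear algebraic group. The other applies Gauss's lemma to a norm form. The proof uses no model theory and no finiteness or vanishing theorem for Galois cohomology, and it works for arbitrary residue fields. We also derive the consequences for orbital integrals.

## 1. Introduction

### Statements

Let $F$ be a number field. Let $G$ be a linear algebraic group over $F$ acting on an $F$-variety $X$, with $G(\mathbf C)$ transitive on $X(\mathbf C)$. Let $U\subset X$ be an affine open subset. We do not assume that $G$ is connected or that $X$ has an $F$-point.

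Fix models of $G$, $X$, $U$ and the action, of finite type over a ring $R=\mathcal O_F[1/N_0]$, with $G$ and $U$ affine and $X$ separated. We denote them by the same letters.

Let $\mathcal H_N$ be the class of henselian discretely valued fields $K$ that are $\mathcal O_F$-algebras and have residue characteristic $0$ or $>N$. We always take $N\ge\max(N_0,2)$, so $R$ maps into the valuation ring $\mathcal O_K$. Write $\mathfrak m_K$ for the maximal ideal and $k$ for the residue field. Let $\mathcal C_N\subset\mathcal H_N$ be the subclass of local fields.

Each $K$ is equipped with an arbitrary *angular component* $\operatorname{ac}:K\to k$. This is a homomorphism $K^\times\to k^\times$ extending reduction on $\mathcal O_K^\times$, with $\operatorname{ac}(0)=0$.

For $u,v\in K$, write $u\sim_d v$ if $u=v=0$, or if both are nonzero and
$$\operatorname{ac}(u)=\operatorname{ac}(v),\qquad \operatorname{ord}u\equiv\operatorname{ord}v\pmod d .$$
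For a finite set $\Phi$ of regular functions, write $x\sim_{\Phi,d}y$ if $\varphi(x)\sim_d\varphi(y)$ for all $\varphi\in\Phi$.

**Theorem A.** *There are a finite set $\Phi\subset R[U]$ and positive integers $d,N$ such that, for all $K\in\mathcal H_N$ and $x,y\in U(K)$,*
$$x\sim_{\Phi,d}y\quad\Longrightarrow\quad y\in G(K)x. \tag{1}$$

For the second theorem, let $X$ be irreducible over $F$ of dimension $n$. Let $f,g_1,\dots,g_r\in F[U]$, and let $\omega$ be a rational $n$-form on $U$. Let $W(K)\subset U(K)$ be defined by one condition $g_i\in\mathcal O_K$ or $g_i\in\mathfrak m_K$ for each $i$. For a local field $K$ with $q=\#k$, and for $x\in X(K)$, put
$$I_{K,x}(s)=\int_{G(K)x\,\cap\, W(K)}|f|^s\,|\omega|$$
if this converges for all $s>0$. Otherwise put $I_{K,x}=0$.

**Theorem B.** *There are an integer $N$ and a finite product $Q(L,T)=\prod_i(1-L^{a_i}T^{b_i})$, with $a_i,b_i\in\mathbf Z$ and $b_i>0$, with the following property. For all $K\in\mathcal C_N$ and $x\in X(K)$, the function $I_{K,x}(s)$ is rational of degree $\le0$ in $q^{-s}$, and $Q(q,q^{-s})I_{K,x}(s)$ is a polynomial in $q^{-s}$.*

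### Previous work

For local fields and absolutely irreducible $X$, Theorem A is the main theorem of Cluckers and Denef [CD, Theorem 1.1]. They remark that one absolutely irreducible component suffices. Theorem B is their Theorem 1.3 with its Addendum.

Their proof of Theorem A has three parts.

* **Model theory.** Pas's quantifier elimination, a second quantifier elimination and compactness arguments transfer the problem to auxiliary fields with pseudo-finite residue field and dense value group.
* **Galois cohomology.** They use the Borel–Serre finiteness theorem and prove three results, Lemmas A, B and C. Lemma A rests on the Bruhat–Tits vanishing theorem, and Lemma C on Greenberg's approximation theorem.
* **Definability.** They show that the relevant maps between cohomology sets are definable.

Hrushovski [Hr] proved a conjecture of [CD] on finite imaginaries, which gives a second proof. It avoids Lemmas B and C and the third part. It retains Lemma A and the model-theoretic transfer, and it adds results on elimination of imaginaries. These are the only proofs I know of.

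### What is new

The contribution is the proof of Theorem A in §§2–4, which dispenses with the machinery just listed. Beyond basic algebra, it uses only three textbook facts about linear algebraic groups, stated in §2. It also removes the hypotheses that the residue field is finite and that $X$ has an absolutely irreducible component.

The plan is as follows. Lemma 1 writes the generic point of a subvariety as $g x_0$ on a finite Galois cover, where $x_0$ and all the elements $g^{-1}\gamma(g)$ are constant. Lemma 2 lifts equivalent points $x,y$ to points $x',y'$ of the cover with matching leading terms. The Galois group of $K$ then moves $x'$ and $y'$ in the same way. Hence $g(y')g(x')^{-1}$ is $K$-rational, and it takes $x$ to $y$.

Some ingredients have precedents.

* Lemma 1 is a version of [CD, Lemma B] that needs no base point. It is close to the reduction to finite subgroups of Chernousov, Gille and Reichstein [CGR]. Its proof borrows the use of minimal subgroups and normalizers from Springer (see [Se, Chapter III]), and the use of unique divisibility and averaging from [CD] and [Hr, §4].
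* Lemma 2 is the main new step. It is an analogue modulo $d$, for finite covers, of Denef's Tameness Theorem [D2]. That theorem assumes equal orders rather than congruent ones, and is proved by toroidalization or quantifier elimination.
* Formula (2) below is a variant of an observation in [CD, §2].
* The deduction of Theorem B is Denef's computation on a resolution [D1], as indicated in [CD]. We write it out for completeness.

## 2. Constant cocycles

We use the following standard facts about a connected linear algebraic group $C$ over a field of characteristic zero; see [Bo].

1. $C$ has a maximal torus defined over the ground field. Over an algebraically closed field, all maximal tori are conjugate.
2. If a maximal torus of $C$ is normal, then $C$ is nilpotent.
3. If $C$ is commutative and the field is algebraically closed, then $C\cong\mathbf G_m^a\times\mathbf G_a^b$.

**Lemma 1.** *Let $E\supset F$ be a field, $\Omega$ an algebraic closure of $E$, and $\bar F$ the algebraic closure of $F$ in $\Omega$. For every $\xi\in X(E)$ there is $g\in G(\Omega)$ such that*
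$$g^{-1}\xi\in X(\bar F),\qquad g^{-1}\sigma(g)\in G(\bar F)\quad\text{for all }\sigma\in\operatorname{Gal}(\Omega/E).$$

*Proof.* Identify closed subgroups with their $\Omega$-points. Call a point or subgroup *constant* if it is defined over $\bar F$. The Galois group preserves this property.

Let $C$ be a closed $E$-subgroup of the stabilizer $G_\xi$, and let $g\in G(\Omega)$. Call $(C,g)$ *admissible* if

* $g^{-1}\xi$ and $C_0=g^{-1}Cg$ are constant, and
* the double coset $D=C\,g\,G(\bar F)$ is Galois-stable.

By transitivity there is $g$ with $g^{-1}\xi$ constant. Then $(G_\xi,g)$ is admissible: since $G(\bar F)$ is transitive on $X(\bar F)$, its double coset is the set of all $g'$ with $g'^{-1}\xi$ constant.

Choose an admissible pair with $C$ minimal. It suffices to show that $C=1$. We may replace $g$ by $cg$ for any $c\in C$, as this changes none of $g^{-1}\xi$, $C_0$ and $D$.

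*$C$ is connected.* Each component of $C_0$ contains a constant point, so $D=C^\circ g\,G(\bar F)$. Thus $(C^\circ,g)$ is admissible, and $C=C^\circ$.

*$C$ is nilpotent.* Let $T$ be a maximal torus of $C$ defined over $E$, and let $H$ be its normalizer in $C$. By fact 1, after replacing $g$ by some $cg$, the torus $T_0=g^{-1}Tg$ is constant. So is its normalizer $g^{-1}Hg$ in $C_0$. We claim that
$$H\,g\,G(\bar F)=\{g'\in D:\ g'^{-1}Tg'\text{ is constant}\}.$$
The inclusion $\subset$ is clear. Conversely, let $cgh$ lie in the right side, with $c\in C$ and $h\in G(\bar F)$. Then $(cg)^{-1}T(cg)$ is a constant maximal torus of $C_0$. Hence $(cga)^{-1}T(cga)=T_0$ for some $a\in C_0(\bar F)$. This says that $cgag^{-1}\in H$, so $cgh\in Hg\,G(\bar F)$.

The right side is Galois-stable, so $(H,g)$ is admissible. Thus $H=C$, and $C$ is nilpotent by fact 2.

*$C$ equals its derived group $C'$.* The abelian group $C/C'$ acts transitively on
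$$\mathcal P=C'\backslash D/G(\bar F).$$
So $\mathcal P$ is a principal homogeneous space under the quotient $V$ of $C/C'$ by the kernel of this action. The kernel is the image of $C\cap gG(\bar F)g^{-1}=gC_0(\bar F)g^{-1}$. Conjugating by $g$ and applying fact 3 to $C_0/[C_0,C_0]$ over $\bar F$ gives
$$V\cong(\Omega^\times/\bar F^\times)^a\times(\Omega/\bar F)^b .$$
This group is uniquely divisible. Hence $\mathcal P$ is an affine space over $\mathbf Q$.

The Galois group acts compatibly on $C$ and $\mathcal P$, so it acts on $\mathcal P$ by affine maps. Its orbits are finite, since every point of $G(\Omega)$ is defined over a finite extension of $E$. The barycentre of an orbit is a fixed point $C'cg\,G(\bar F)$, with $c\in C$. Then $(C',cg)$ is admissible, so $C'=C$.

A nilpotent group equal to its derived group is trivial. ∎

## 3. Lifting leading terms

In this section $K$ is a henselian discretely valued field with an angular component and residue characteristic $\ne2$.

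With $\operatorname{ord}0=\infty$, we have, for $u,v\in K$,
$$\operatorname{ord}u<\operatorname{ord}v\iff \operatorname{ac}(u+v)=\operatorname{ac}(u-v)=\operatorname{ac}(u)\neq0. \tag{2}$$
The forward implication is clear. If $\operatorname{ord}v<\operatorname{ord}u$, then the two values $\operatorname{ac}(u\pm v)=\pm\operatorname{ac}(v)$ differ. If the orders are equal and finite, one of $\operatorname{ac}(u)\pm\operatorname{ac}(v)$ is nonzero. It equals the corresponding $\operatorname{ac}(u\pm v)$ and differs from $\operatorname{ac}(u)$. This proves (2).

In particular, *the angular components of $u$, $1+u$ and $1-u$ determine the sign of $\operatorname{ord}u$.*

Choose a uniformizer $\pi$ with $\operatorname{ac}(\pi)=1$. The valuation extends uniquely to an algebraic closure $\bar K$, with maximal ideal $\bar{\mathfrak m}$ and residue field $\bar k$. Choose compatible roots $\pi^r\in\bar K$ for $r\in\mathbf Q$. Extend $\operatorname{ac}$ to $\bar K^\times$ by letting $\operatorname{ac}(u)$ be the residue of $u\pi^{-\operatorname{ord}u}$. For $u,v\in\bar K^\times$, write
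$$u\approx v\quad\text{if}\quad \operatorname{ac}(u)=\operatorname{ac}(v)\ \text{ and }\ \operatorname{ord}u-\operatorname{ord}v\in\mathbf Z .$$
Equivalently, $u/v\in\pi^{\mathbf Z}(1+\bar{\mathfrak m})$. Therefore *every $K$-automorphism of $\bar K$ preserves $\approx$.*

Let $p=\sum c_\alpha T^\alpha\in\bar K[T_0,\dots,T_m]$ be nonzero and let $w\in\mathbf Q^{m+1}$. The *initial form* $\operatorname{in}_w p\in\bar k[T_0,\dots,T_m]$ is the sum of the terms $\operatorname{ac}(c_\alpha)T^\alpha$ for which $\operatorname{ord}c_\alpha+\langle w,\alpha\rangle$ takes its minimum value $\mu$. It is the reduction of $\pi^{-\mu}p(\pi^{w_0}T_0,\dots,\pi^{w_m}T_m)$. Hence $\operatorname{in}_w$ is multiplicative; this is Gauss's lemma.

**Lemma 2.** *Let a finite group $\Gamma$ act on a domain $B$, and put $A=B^\Gamma$. Let $b_0=1,b_1,\dots,b_m$ be units of $B$. Suppose that the nonzero coefficients $a_\alpha$, $\alpha\in S$, of the norm form*
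$$P=\prod_{\gamma\in\Gamma}\Big(\sum_{j=0}^m\gamma(b_j)T_j\Big)=\sum_{\alpha\in S}a_\alpha T^\alpha$$
*are units of $A$. Then there are a finite set $\Phi\subset A$ and an integer $d\ge1$, independent of $K$, with the following property.*

*Let $x',y':B\to\bar K$ be ring homomorphisms extending homomorphisms $x,y:A\to K$. If $x(\varphi)\sim_d y(\varphi)$ for all $\varphi\in\Phi$, then there is $\gamma\in\Gamma$ such that*
$$y'(\gamma b_j)\approx x'(b_j)\qquad\text{for all }j.$$

*Proof.* Consider the finitely many bases $\Lambda$ of $\mathbf Q^{m+1}$ contained in $S$. Choose $d$ so that the lattice generated by each of them contains $d\mathbf Z^{m+1}$. For each such $\Lambda$ and each $\alpha\in S$, write $d\alpha=\sum_{\beta\in\Lambda}e_\beta\beta$ with $e_\beta\in\mathbf Z$, and put
$$u_{\Lambda,\alpha}=a_\alpha^{\,d}\prod_{\beta\in\Lambda}a_\beta^{-e_\beta}.$$
Let $\Phi$ consist of all the elements $a_\alpha$, $u_{\Lambda,\alpha}$ and $1\pm u_{\Lambda,\alpha}$.

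Let $x',y'$ be as in the statement, and let $P_x,P_y$ be the corresponding images of $P$. We shall find a common initial form of $P_x$ and $P_y$ and compare its two factorizations.

Choose $w\in\mathbf Q^{m+1}$ so that $\operatorname{ord}x'(b_j)+w_j$ is independent of $j$. Then $\operatorname{in}_wP_x$ has the factor
$$\ell=\sum_j\operatorname{ac}(x'(b_j))\,T_j ,$$
in which every variable occurs. Since $P$ is homogeneous of positive degree, we can add the same number to all $w_j$ so that
$$\min_{\alpha\in S}\big(\operatorname{ord}x(a_\alpha)+\langle w,\alpha\rangle\big)=0 .$$

The exponents occurring in $\operatorname{in}_wP_x$ span $\mathbf Q^{m+1}$. Indeed, if $z$ is orthogonal to all of them, then $\operatorname{in}_wP_x$ is weighted homogeneous of weight $0$ for the weights $z_j$. A factor of a weighted homogeneous polynomial is weighted homogeneous. Applied to $\ell$, this gives $z_0=\dots=z_m$. Then $|\Gamma|z_0=0$, so $z=0$.

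Choose a basis $\Lambda$ among these exponents. Define $w'\in\mathbf Q^{m+1}$ by the second equality in
$$\operatorname{ord}x(a_\beta)+\langle w,\beta\rangle=0=\operatorname{ord}y(a_\beta)+\langle w',\beta\rangle\qquad(\beta\in\Lambda). \tag{3}$$
Then $\langle w'-w,\beta\rangle\in d\mathbf Z$ for all $\beta\in\Lambda$, and hence for all $\beta\in d\mathbf Z^{m+1}$. Thus
$$w'-w\in\mathbf Z^{m+1}. \tag{4}$$
For each $\alpha\in S$, equation (3) also gives
$$\operatorname{ord}x(u_{\Lambda,\alpha})=d\big(\operatorname{ord}x(a_\alpha)+\langle w,\alpha\rangle\big),\qquad
\operatorname{ord}y(u_{\Lambda,\alpha})=d\big(\operatorname{ord}y(a_\alpha)+\langle w',\alpha\rangle\big).$$
By (2), these two numbers have the same sign. So the minimum for $(P_y,w')$ is also $0$, and it is attained at the same exponents. Since $\operatorname{ac}x(a_\alpha)=\operatorname{ac}y(a_\alpha)$, we obtain
$$\operatorname{in}_wP_x=\operatorname{in}_{w'}P_y=\prod_{\gamma\in\Gamma}\operatorname{in}_{w'}\Big(\sum_j y'(\gamma b_j)T_j\Big).$$

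By unique factorization, the factor for some $\gamma$ is proportional to $\ell$. It therefore involves every variable. Its coefficient of $T_0$ is then $1$, so it equals $\ell$. Consequently, for all $j$,
$$\operatorname{ac}y'(\gamma b_j)=\operatorname{ac}x'(b_j),\qquad \operatorname{ord}y'(\gamma b_j)=w'_0-w'_j .$$
Since $\operatorname{ord}x'(b_j)=w_0-w_j$, the conclusion follows from (4). ∎

## 4. Proof of Theorem A

We view $K$-points of an affine $R$-scheme as $R$-algebra homomorphisms to $K$. We first prove the theorem generically on each subvariety.

**Proposition 3.** *Let $Z=\operatorname{Spec}A_0$ be an integral closed subscheme of the model $U$, with function field $E$ of characteristic zero. There are a nonzero $h\in A_0$, a finite set $\Phi\subset A=A_0[1/h]$ and integers $d,N$ such that (1) holds for all $K\in\mathcal H_N$ and all $K$-points $x,y$ of $\operatorname{Spec}A$.*

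*Proof.* **The cover.** Apply Lemma 1 to the generic point $\xi\in X(E)$ of $Z$. The point $x_0=g^{-1}\xi$ and the finitely many elements $g^{-1}\sigma(g)$ are defined over $F(\theta)$ for some $\theta\in\bar F^\times$. Choose a finite Galois extension $E(b)/E$, with group $\Gamma$, that contains $\theta$ and over which $g$ is defined. Then
$$\xi=g\,x_0,\qquad \gamma(g)=g\,c_\gamma\quad(\gamma\in\Gamma), \tag{5}$$
where $x_0$ and the $c_\gamma$ are defined over $F(\theta)$. Put
$$\Delta=\{\gamma b-\delta b:\ \gamma,\delta\in\Gamma,\ \gamma\ne\delta\}.$$
Let $b_0=1$, let $b_1,\dots,b_m$ list $\theta$ and the elements of $\Delta$, and let $P$ be their norm form.

We now clear denominators. Choose $R'=R[1/M]$, with $M$ a positive integer, such that

* $x_0$ and the $c_\gamma$ are points over $R'[\theta]$;
* the minimal polynomial of $\theta$ over $F$ has coefficients in $R'$, and its constant term and discriminant are units of $R'$.

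Then choose $h$ such that

* $A=A_0[1/h]$ contains $R'$, the coefficients of $\prod_\gamma(T-\gamma b)$, and the nonzero coefficients of $P$ with their inverses;
* $B=A[b]$ contains all $\gamma b$ and all $b_j^{\pm1}$, and $g\in G(B)$.

The ring $B$ is $\Gamma$-stable and has the $A$-basis $1,b,\dots,b^{|\Gamma|-1}$. Hence $B^\Gamma=A$, and every homomorphism $A\to K$ extends to a homomorphism $B\to\bar K$. The identities (5) hold over $B$.

Take $\Phi$ and $d$ from Lemma 2, and take $N\ge\max(M,|\Gamma|)$. Let $K\in\mathcal H_N$ and $x\sim_{\Phi,d}y$. Choose extensions $x',y':B\to\bar K$. By Lemma 2, after composing $y'$ with an element of $\Gamma$, we have
$$x'(u)\approx y'(u)\qquad\text{for all }u\in\Delta\cup\{\theta\}. \tag{6}$$

**The constants agree.** The roots in $\bar K$ of the minimal polynomial of $\theta$ are units with distinct residues. By (6), the roots $x'(\theta)$ and $y'(\theta)$ have the same residue, so they are equal. Thus $x'$ and $y'$ agree on $R'[\theta]$, and
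$$x'(x_0)=y'(x_0),\qquad x'(c_\gamma)=y'(c_\gamma)\quad(\gamma\in\Gamma). \tag{7}$$

**The Galois actions agree.** The polynomial $\prod_\gamma(T-x'(\gamma b))$ has coefficients in $K$. Its roots are distinct, because $\Delta\subset B^\times$. The same holds for $y'$. So $x'$ and $y'$ take values in the separable closure $K^s$, and for each $\sigma\in\operatorname{Gal}(K^s/K)$ there are $\gamma,\delta\in\Gamma$ with
$$\sigma\circ x'=x'\circ\gamma,\qquad \sigma\circ y'=y'\circ\delta .$$
We claim that $\gamma=\delta$. The set $\Delta$ is $\Gamma$-stable, so for $u\in\Delta$, (6) gives
$$x'(\gamma u)=\sigma x'(u)\approx\sigma y'(u)=y'(\delta u)\approx x'(\delta u).$$
Thus $\varepsilon=\gamma\delta^{-1}$ satisfies $x'(\varepsilon u)\approx x'(u)$ for all $u\in\Delta$.

Suppose that $\varepsilon$ has order $r>1$, and take $u=\varepsilon b-b\in\Delta$. By telescoping,
$$\sum_{i=0}^{r-1}x'(\varepsilon^iu)=0 .$$
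All terms have the same angular component $a\neq0$. Let $v$ be the least order of a term, and let $j$ be the number of terms of that order. Dividing by $\pi^v$ and reducing gives $ja=0$ in $\bar k$. This is impossible, since $1\le j\le|\Gamma|\le N$. The claim follows.

**Descent.** Put $\tau=y'(g)\,x'(g)^{-1}\in G(K^s)$. For $\sigma$ and $\gamma=\delta$ as above, (5) and (7) give
$$\sigma(\tau)=y'(g)\,y'(c_\gamma)\,x'(c_\gamma)^{-1}x'(g)^{-1}=\tau .$$
So $\tau\in G(K)$. Finally, $x=x'(g)\,x'(x_0)$ and $y=y'(g)\,y'(x_0)$ by (5). Hence $\tau x=y$ by (7). ∎

*Proof of Theorem A.* We show by noetherian induction that, for each reduced closed subscheme $Z$ of the model $U$, there are $\Phi\subset R[U]$, $d$ and $N$ such that (1) holds for $x,y\in Z(K)$. The empty case is trivial.

Finitely many triples $(\Phi,d,N)$ can be combined by taking the union, the product and the maximum. Note also that if $x\sim_{\Phi,d}y$, then the same members of $\Phi$ vanish at $x$ and at $y$.

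If $Z$ is reducible, combine the triples for its components and add generators of their ideals to $\Phi$. Equivalent points then lie on the same components, so (1) holds.

If $Z$ is integral of characteristic $p>0$, take $N\ge p$. Then $Z(K)$ is empty.

Otherwise apply Proposition 3. Write its functions as fractions $\varphi/h^e$ with $\varphi\in A_0$, and replace them by lifts to $R[U]$ of $h$ and of the numerators. The relation $\sim_d$ respects products and quotients, so (1) still holds on the part of $Z$ where $h\ne0$. Combine this triple with one for $Z\cap\{h=0\}$, given by induction. Two equivalent points of $Z(K)$ either both satisfy $h=0$ or both satisfy $h\ne0$. So (1) holds on $Z(K)$. ∎

## 5. Proof of Theorem B

We may assume that $f$ and $\omega$ are nonzero. Take $\Phi$ and $d$ from Theorem A, and add the functions $g_i$ and $1\pm g_i$ to $\Phi$, enlarging $N_0$ and $N$ if necessary. By Theorem A and (2), every set $G(K)x\cap W(K)$ is a union of $\sim_{\Phi,d}$-classes. This is the only property of the domain that we use. Discard the members of $\Phi$ that are identically zero.

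Let $V$ be a smooth dense affine open subset of the $F$-variety $U$ on which $f$, $\omega$ and the members of $\Phi$ have no zeros or poles. By Hironaka's theorem [Hi], $V$ is the complement of a strict normal crossings divisor $\bigcup_jD_j$ in a smooth projective $F$-variety $Y$. Write
$$\operatorname{div}f=\sum_j m_jD_j,\qquad \operatorname{div}\omega=\sum_j(\nu_j-1)D_j .$$
The divisors of the members of $\Phi$ are also supported on the $D_j$. After inverting an integer, these data extend to a smooth projective model with a relative strict normal crossings divisor, and the formulas for all these divisors remain valid. Enlarge $N$ accordingly, and let $K\in\mathcal C_N$.

The complements of $V(K)$ in $U(K)$ and in $Y(K)$ have measure zero. The set $Y(K)=Y(\mathcal O_K)$ is the finite disjoint union of the fibres of reduction to $Y(k)$. By Hensel's lemma, each fibre is identified with $\mathfrak m_K^n$ by local coordinates $t_1,\dots,t_n$. We choose them to include an equation for each $D_j$ through the given point of $Y(k)$. Number these divisors to match the coordinates, and put $(m_j,\nu_j)=(0,1)$ for the remaining coordinates.

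On this fibre,
$$|f|^s|\omega|=\prod_{j=1}^n|t_j|^{m_js+\nu_j-1}\,|dt| .$$
Each $\varphi\in\Phi$ is a Laurent monomial in the $t_j$ times a unit whose residue is constant on the fibre. So the $\sim_{\Phi,d}$-class is constant on each *box*
$$\{t:\ \operatorname{ac}(t_j)=\alpha_j,\ \ \operatorname{ord}t_j\in e_j+d\mathbf Z_{\ge0}\ \text{ for all }j\},\qquad \alpha_j\in k^\times,\quad 1\le e_j\le d .$$
Up to measure zero, the domain of integration is therefore a finite disjoint union of boxes. The integral over a box is
$$q^{-n}\prod_{j=1}^n\ \sum_{l\ge0}q^{-(e_j+dl)(m_js+\nu_j)} .$$

If the total integral diverges for some $s>0$, then $I_{K,x}=0$ by definition. Otherwise every box that occurs has $m_js+\nu_j>0$ for all $j$ and all $s>0$. In particular $m_j\ge0$.

If $m_j=0$, the $j$-th factor is a finite constant. If $m_j>0$, then with $T=q^{-s}$ it equals
$$\frac{(q^{-\nu_j}T^{m_j})^{e_j}}{1-q^{-d\nu_j}T^{dm_j}},$$
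which has degree $m_j(e_j-d)\le0$. Hence $I_{K,x}$ is rational of degree $\le0$ in $T$.

Each $D_j$ contributes at most one factor to each box. So we may take
$$Q(L,T)=\prod_{j:\ m_j>0}\big(1-L^{-d\nu_j}T^{dm_j}\big),$$
where $j$ now runs over all components of the boundary of $Y$. This is independent of $K$ and $x$. ∎

## 6. The formulations with tame formulas

Section 5 of [CD] also phrases the results using *tame formulas*. These involve angular components and orders modulo integers, and have no quantifiers over $K$. We explain how to pass to that language. Nothing above depends on this section.

**Orbits.** Fix $e,e'\in(\mathbf Z/d)^\Phi$, with the convention $\operatorname{ord}0\equiv0$. Consider this condition on $a,a'\in k^\Phi$: some two points of $U(K)$ in one $G(K)$-orbit have angular components and orders $(a,e)$ and $(a',e')$.

It is a Denef–Pas formula whose free variables lie in the residue field. By Pas's theorem [Pa], any such formula is equivalent, uniformly for $K\in\mathcal C_N$ with $N$ large, to a formula in the language of rings over $k$. By Theorem A, the condition holds for the data of $x$ and $y$ exactly when $y\in G(K)x$. Taking the finitely many pairs $(e,e')$ together gives one tame formula, with parameters in $k$ and $\mathbf Z/d$, that defines all the sets $G(K)x\cap U(K)$.

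**Integrands.** A tame formula defines a union of classes of a fixed relation $\sim_{\Psi,d}$. So §5 allows any tame $W$. It also allows an extra factor $|g|$ with $g$ regular, by replacing $\omega$ with $g\omega$.

Suppose more generally that the graphs of $f$ and $g$ are given by tame formulas. A class on which no nonzero member of $\Psi$ vanishes is open, so it cannot lie in a graph. Each graph therefore lies in a fixed hypersurface of $U\times\mathbf A^1$. After shrinking $U$ and enlarging $N$, the joint graph is a union of classes in a fixed finite étale $U$-scheme $Z\subset U\times\mathbf A^2$. It projects injectively to $U(K)$, and on it $f$ and $g$ are coordinate functions. Pull back $\omega$ and apply §5 to each component of $Z$.
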